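# ‘Stealth’ stars without singularities from self-gravitating fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leith, Hooley, Horne and Dritschel [arXiv:2508.10604] found a localized, normalizable solution of the Einstein–Dirac equations whose Arnowitt–Deser–Misner (ADM) mass vanishes. Its center is a naked singularity. We prove that no singularity is needed. For every fermion mass there are smooth, static, geodesically complete spacetimes, sourced by as few as four orthonormal fermions, whose metric becomes flat exponentially fast. Each contains an ordinary Dirac star inside a cloak of negative-frequency fermions, and its curvature can be made arbitrarily small. For a dense set of fermion masses we also obtain such solutions in which every fermion is an energy eigenstate in a filled shell. The negative frequencies cannot be avoided.

***Introduction.*** A localized object normally reveals itself through the $1/r$ tail of its gravitational field. The positive mass theorem [1] guarantees this for regular static matter of non-negative energy density. Dirac fields need not obey that condition, so one may ask whether they can bind themselves into an object with no such tail.

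Leith *et al.* [2] answered yes, within the Einstein–Dirac system
$$(\not{D}-m)\Psi_a=0,\qquad G_{\mu\nu}=8\pi G\sum_a T_{\mu\nu}[\Psi_a]. \tag{1}$$
Their ‘stealth’ solution has zero frequency and exists for every fermion mass $m$. However, it has a naked singularity, and its radial extent is below the Planck length. It therefore lies where a classical metric is least trustworthy.

In this Letter we construct stealth solutions of the same equations that are smooth everywhere. They keep the normalization, the exponential localization, the vanishing ADM mass and the arbitrary fermion mass of Ref. [2].

Zero-mass objects are known in theories with more structure. The stealth defects of Klinkhamer and Queiruga [3] use a Skyrme field and nontrivial spatial topology. Closest to our work are the regular zero-mass solutions found numerically for fermions bound to gravitating skyrmions [4] and sphalerons [5]. There an occupied level of negative energy cancels the mass of a bosonic soliton. We use the same kind of cancellation, but gravity is our only interaction and existence is proved.

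Regular solutions of (1) with positive mass, called Dirac stars, were computed by Finster, Smoller and Yau (FSY) [6]. They have been extended to many fermions [7,8] and to several occupied levels [9], and their existence near the Newtonian limit is proved in Refs. [10,11]. To our knowledge, no regular Dirac star of zero mass has previously been obtained from (1).

***Equations of motion.*** We set $\hbar=c=1$, measure lengths in units of $1/m$ and frequencies in units of $m$, and put $g=Gm^2$. The metric is
$$\mathrm{diag}\left(-T^{-2},A^{-1},r^2,r^2\sin^2\vartheta\right),\qquad \frac1T=1-V,\quad A=1-2h,\quad h=\frac{\mu}{r}. \tag{2}$$
A filled shell is labelled by a nonzero integer $\kappa$, whose sign fixes the parity. It contains $2|\kappa|$ fermions of angular momentum $j=|\kappa|-\tfrac12$,
$$\Psi=\frac{\sqrt T}{r}\binom{\alpha\,\Omega}{i\sigma^r\beta\,\Omega}e^{-i\omega t}, \tag{3}$$
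where $\Omega$ runs over the corresponding orthonormal spinor harmonics.

A prime denotes $d/dr$, and a dot denotes $d/ds$, where $ds=dr/\sqrt A$. Summed over shells, the FSY equations [6–8] are
$$\dot\alpha=\frac{\kappa}{r}\alpha-(\omega T+1)\beta,\qquad \dot\beta=-\frac{\kappa}{r}\beta+(\omega T-1)\alpha, \tag{4}$$
$$\mu'=\sum_i w_i\omega_iT^2n_i,\qquad -V'=\frac{1}{rA}\Big(\frac hT+\sum_i w_iP_i\Big). \tag{5}$$
Each shell has weight $w=2g|\kappa|$, and
$$n=\alpha^2+\beta^2,\qquad P=(\omega T-1)\alpha^2+(\omega T+1)\beta^2-\frac{2\kappa\alpha\beta}{r}. \tag{6}$$
The angular Einstein equation follows from the Bianchi identity. We impose
$$\mu(0)=0,\qquad V(\infty)=0,\qquad \int_0^\infty Tn_i\,ds=1. \tag{7}$$
The Misner–Sharp mass inside radius $r$ is $m\mu(r)/g$. The ADM mass is $mM/g$, where $M=\mu(\infty)$.

Charge conjugation, $(\omega,\kappa,\alpha,\beta)\mapsto(-\omega,-\kappa,\beta,\alpha)$, preserves (4) and reverses both sources in (5). We may therefore treat a negative-frequency shell as a positive-frequency shell of weight $-2g|\kappa|$.

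Intermediate weights are also realized by normalized spinors, through a known invariance of the classical Dirac field [12]. In a Majorana representation the Dirac equation is real, and the stress tensor is bilinear in $\mathrm{Re}\,\Psi$ and $\mathrm{Im}\,\Psi$. Hence, for real $a$ and $b$,
$$T_{\mu\nu}[a\Psi+b\Psi^*]=(a^2-b^2)\,T_{\mu\nu}[\Psi]. \tag{8}$$
For $\omega\neq0$ a shell is orthogonal to its conjugate. Taking $a^2=(1-\nu)/2$ and $b^2=(1+\nu)/2$ thus gives orthonormal spinors with a static stress tensor of weight $-2g|\kappa|\nu$, for any $\nu\in[0,1]$.

***The stealth stars.*** We call a solution of (1) on $\mathbb R^4$ a *stealth star* if:

- the metric is smooth, static, spherically symmetric, geodesically complete and not flat;
- the spinors are smooth, orthonormal and exponentially localized, uniformly in time;
- $A-1$ and $T-1$ decay exponentially, so that the ADM mass is zero.

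**Theorem 1.** *For every $m>0$, every even $N\ge2$ and every $\eta\in(0,1)$, there is a stealth star of $2N$ fermions of mass $m$ with the following properties.*

1. *$N$ fermions fill one shell of positive frequency. The others form $j=\frac12$ pairs of negative frequency, except that one pair has an admixture (8) of its conjugate, with probability less than $\eta$.*
2. *The Misner–Sharp mass exceeds $(1-\eta)Nm$ at some radius.*
3. *Everywhere $|A-1|,|T-1|<\eta$, and the Riemann tensor components in the static orthonormal frame are less than $\eta m^2$ in magnitude.*

The admixture supplies the continuous parameter that tunes the total mass to zero. The fermion mass can play that role instead.

**Theorem 2.** *For every $m_*>0$ there are masses $m_N\to m_*$, defined for all large even $N$, such that for $m=m_N$ there is a stealth star consisting of one positive-frequency shell of $N$ fermions and $N/2-1$ negative-frequency pairs. Every fermion is an energy eigenstate of the form (3).*

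Complete proofs are in the supplemental material. We outline them here.

We start with a *core*, a single shell with $\kappa=N/2$ in its $k$th positive level. Its principal quantum number is $\ell=k+\kappa-1$. For large $\ell$ its field is weak, whatever the value of $m$, and its mass is slightly less than $Nm$.

The Coulomb tail of the core binds infinitely many $j=\frac12$ levels of either sign of frequency. We form a *cloak* by occupying very highly excited negative-frequency levels. Each pair lowers the total mass by nearly $2m$ and hardly disturbs the core.

A degree argument follows the self-consistent solution as the cloak is filled. The main difficulty is that the cloak removes the tail that binds it, so its levels might reach the continuum as $M\to0$. We exclude this by proving that there is no normalizable cloak state at the continuum threshold when $M\ge0$. A full cloak of $N$ fermions would overcompensate the core, so $M$ reaches zero just before the last pair is full. This gives Theorem 1.

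For Theorem 2 the cloak has $N-2$ fermions, and the binding energy of the core must supply the remaining $2m$. We show that for $\ell\gg\kappa$ the core has mass
$$Nm-\frac{8I^2}{3}\,\frac{g^2\kappa^3}{\ell^2}\,m\,\bigl(1+o(1)\bigr), \tag{9}$$
where $I>0$ is a universal constant. With $\ell\propto\kappa^{3/2}$, the binding energy crosses $2m$ near any prescribed value of $g$.

***Properties of the solutions.*** As the cloak levels are raised, the metric converges uniformly, along a subsequence, to that of an ordinary Dirac star. An observer between core and cloak measures a mass close to $Nm$. An observer outside sees only exponentially small fields.

Negative frequencies are necessary. There is no regular level with $\omega=0$ (Sec. I of the supplemental material). By (5), a regular solution with $M=0$ therefore needs contributions of both signs. This requires two shells, so four fermions is the minimum within this ansatz.

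The obstruction does not depend on spherical symmetry. Consider a smooth, static, asymptotically flat solution with complete slices and normalized stationary spinors, all with $\omega_a\ge0$. The slices have scalar curvature $16\pi G\sum_a\omega_aT|\Psi_a|^2\ge0$. By the positive mass theorem [1], zero mass forces them to be Euclidean, so every $\omega_a=0$. Then $T^{-1/2}\Psi_a$ is a square-integrable zero mode of the free massive Dirac Hamiltonian, which is impossible.

***Discussion.*** A static stealth solution built from stationary states must have either a singularity or a negative-frequency component. Reference [2] realizes the first possibility, and Theorems 1 and 2 realize the second. Neither Planckian curvature nor an additional matter field is required to hide the mass.

Our results concern the system (1), in which the spinors are normalized wavefunctions and the Dirac sea is omitted, as in Refs. [2,4–6]. In quantum field theory only positive-frequency solutions represent one-particle states [13], and we do not claim that the cloak survives second quantization. We have also not studied stability, or decided whether pure eigenstates suffice for every $m$.

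# Supplemental material

## I. Bound states in a weak field

Let $X$ be the space of continuous pairs $(V,h)$ on $[0,\infty)$ that tend to zero at infinity, with the supremum norm $\|\cdot\|_X$. We assume $\|(V,h)\|_X\le\delta\le\delta_0$, where $\delta_0$ is a small absolute constant. We take $\kappa\ge1$, and write $\psi=(\alpha,\beta)$ and $\lambda=1-\omega$. Unlabelled norms are those of $L^2(ds)$. In Secs. I and II, constants are absolute unless marked otherwise.

Put $D_\pm=d/ds\pm\kappa/r$. For $f\in H_0^1(0,\infty)$, integration by parts and Hardy's inequality give
$$\begin{aligned}\|D_\pm f\|^2&=\int\Big[\dot f^2+\frac{\kappa(\kappa\pm\sqrt A)}{r^2}f^2\Big]ds\\&=(1+O(\delta))\int\Big[f'^2+\frac{\kappa(\kappa\pm1)}{r^2}f^2\Big]dr\ \ge\ c\big(\|f'\|^2+\kappa^2\|f/r\|^2\big).\end{aligned}\tag{S1}$$

A *level* is a normalized solution of (4) with $\alpha,\beta\in H^1_0$ and $0\le\omega<1$. Eliminating $\beta$ shows that $\alpha$ lies in the kernel of the form
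$$B_\omega(f)=\int\Big[\frac{(D_-f)^2}{1+\omega T}+T(\lambda-V)f^2\Big]ds. \tag{S2}$$

Conversely, an element $\alpha$ of the kernel defines $\beta=-D_-\alpha/(1+\omega T)\in L^2$, and (4) holds. The function $F=\exp\int\kappa\,ds/r$ is increasing, and $1/F$ is not square-integrable at the origin. Therefore $F\beta=\int_0^rF(\omega T-1)\alpha\,ds$, and
$$|\beta(r)|\le C\int_0^r|\alpha|\,dr. \tag{S3}$$
Hardy's inequality then gives $\beta\in H^1_0$. We need four facts about levels.

**(a) Ordering and continuity.** For $\omega<1$, the form $B_\omega$ is a compact perturbation of a coercive form. It is continuous in $(\omega,V,h)$, strictly decreasing in $\omega$, and positive at $\omega=0$. Levels are simple, because the Wronskian of two $L^2$ solutions is constant and integrable.

By the min–max principle the levels can be labelled $0<\omega_1<\omega_2<\cdots$, with $B_{\omega_k}$ having exactly $k-1$ negative directions. The $k$th level exists on an open set of fields, where $\omega_k$ is continuous. If the fields converge and $\omega_k$ has a limit below 1, that limit is the $k$th level of the limiting field.

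**(b) Coulomb comparison.** If $V\le Z/r$, then (S1) and the hydrogen spectrum give
$$1-\omega_k\le CZ^2/\ell^2,\qquad \ell=k+\kappa-1. \tag{S4}$$
If $\liminf_{r\to\infty}rV>0$, there are infinitely many levels. Indeed, test functions on disjoint, distant dyadic intervals make $B_1$ negative on subspaces of any dimension.

**(c) Pointwise bounds.** Equations (4) and (S1) give $\|\psi'\|+\kappa\|\psi/r\|\le C$. Hence $|\psi|\le C\min(1,\sqrt r)$, and (S3) gives
$$n+|P|\le C_\kappa r\quad(r\le1),\qquad |P|\le C_\kappa n\quad(r\ge1). \tag{S5}$$
Equation (4) also implies
$$\frac{d}{ds}(\alpha\beta)=(\omega T-1)\alpha^2-(\omega T+1)\beta^2. \tag{S6}$$
Since $\omega T-1=T(V-\lambda)$, the right side is at most $-\lambda n/3$ wherever $V\le\lambda/2$. For large $r$ we get $\frac\lambda3\int_r^\infty n\,ds\le n(r)/2$. This integral therefore decays exponentially, and so does $n$, because $|\dot n|\le C_\kappa n$ for $r\geq1$.

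The decay is uniform when the fields converge in $X$ and $\lambda$ stays away from zero. By compactness and simplicity, the levels then converge locally uniformly and in $L^2$, up to sign.

**(d) Energy identity.** Let $\langle\cdot\rangle$ be the average in the probability measure $dQ=Tn\,ds$. Integrating (S6) gives
$$E:=\langle V\rangle=\lambda+K,\qquad K:=2\omega\int T\beta^2ds. \tag{S7}$$
Thus $\lambda,K\le\sup V\le\delta$. From (4), (S1) and the Cauchy–Schwarz inequality,
$$\|\beta\|+\kappa\|\alpha/r\|\le C\sqrt K,\quad \Big\langle\frac1r\Big\rangle\le\frac{C\sqrt K}{\kappa},\quad \int|P|\,ds\le C\langle|V|\rangle,\quad \|\psi'\|^2\le C\sup|V|. \tag{S8}$$

## II. Estimates for the core

Consider the $k$th level of a single shell, with weight $w$. Set
$$\gamma=2g\kappa,\qquad\varepsilon=\gamma/\ell,\qquad R=\ell/\varepsilon.$$
To start the continuation in Sec. V we add an auxiliary mass, which will later be removed:
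$$\mu=\mu_b+w\omega\int_0^rT^2n\,dr,\qquad \mu_b=\frac{\theta r^2}{(r+R)^2},\qquad V=\int_r^\infty\frac{h/T+wP}{rA}\,dr. \tag{S9}$$

**Lemma 1.** *Suppose (S9) holds with $w,\theta\ge0$ and $\max(w,\theta)=\gamma$. Suppose also that $\|(V,h)\|_X\le\delta$ and $w\sqrt E\le\kappa\delta$, where $\delta\le\delta_0$. Then*
$$c\varepsilon^2\le\lambda\le E\le C\varepsilon^2,\qquad\|(V,h)\|_X\le C(\varepsilon^2+g\varepsilon). \tag{S10}$$
*If $\theta=0$, then also*
$$M=\gamma\big(1-\lambda/3+O(\delta\lambda)\big). \tag{S11}$$

A solution satisfying these hypotheses with $\theta=0$ will be called a *bare star*.

*Proof.*

**i. Comparison with the Newtonian potential.** We have $d\mu=d\mu_b+w(1+O(\delta))\,dQ$, so $\mu$ is nondecreasing and at most $3\gamma$. Define
$$U(r)=\int_r^\infty\frac{\mu}{r^2}\,dr=\int\frac{d\mu(\rho)}{\max(r,\rho)}.$$
Then $U$ is nonincreasing, $rU$ is nondecreasing, and $h\le U\le3\gamma/r$. Moreover,
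$$V=(1+O(\delta))U+\Pi,\qquad \Pi=w\int_r^\infty\frac{P}{rA}\,dr.$$
By (S8), $|\Pi|\le Cw\langle|V|\rangle/r$ and $w\langle1/r\rangle\le C\delta$. Hence $\langle|\Pi|\rangle\le C\delta\langle|V|\rangle$. Absorbing this term gives
$$\langle U\rangle=(1+O(\delta))E,\qquad\langle|V|\rangle+\int|P|\,ds\le CE,\qquad r|V-U|\le C\delta\gamma. \tag{S12}$$

**ii. Pressure balance.** Equation (4) implies
$$P'=\omega T'n+2\kappa\alpha\beta/r^2. \tag{S13}$$
We also have $T'=-(hT+wT^2P)/(rA)$ and $(A^{-1/2})'=(\mu'-h)/(rA^{3/2})$. The products $nP$ therefore cancel in $(P/\sqrt A)'$. Multiplying that derivative by $f(r)$ and integrating by parts gives
$$\int\Big(f'P+\frac{2\kappa f\alpha\beta}{r^2}\Big)ds=\int\frac{f}{rA}\Big[h\omega Tn+(h-\mu_b')P\Big]ds. \tag{S14}$$
For the functions used below, the boundary terms vanish by (c). Note that $|h-\mu_b'|\le h$, since $0\le\mu_b'\le2\mu_b/r$.

**iii. Upper bounds.** Take $f=r$ in (S14). By (S6), the left side equals $2\int(\omega T+1)\beta^2ds$. Hence
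$$\langle h\rangle=2K+O(\delta E). \tag{S15}$$
Since $h\le U$, this gives $2K\le(1+O(\delta))E$, and so $E\le3\lambda$. Since $V\le C\gamma/r$, (S4) gives $\lambda\le C\varepsilon^2$.

Next, $U(0)\le\theta/R+Cw\langle1/r\rangle\le\varepsilon^2+Cg\varepsilon$, and
$$|\Pi|\le Cw\big(\langle1/r\rangle+\kappa\|\alpha/r\|\,\|\beta/r\|\big)\le Cg\varepsilon.$$
This proves the upper bounds in (S10).

**iv. Lower bound.** Take $f=r^2$ in (S14). Using (S6) multiplied by $r$, the left side becomes
$$4\int rT(V-\lambda)\alpha^2ds+2\int(\sqrt A-\kappa)\alpha\beta\,ds.$$
The right side is $(1+O(\delta))\langle\mu\rangle+O(\gamma E)$, and $\langle\mu\rangle\ge(1-C\delta)w/2$. Thus
$$w\le C\sup_r r(V-\lambda)_++C\kappa\sqrt\lambda+C\delta\gamma. \tag{S16}$$

On the span of the first $k$ Dirichlet sine modes of $[\rho/2,\rho]$, we have $\|D_-f\|^2\le C\ell^2\rho^{-2}\|f\|^2$. By (a), $B_\omega$ is not negative definite on this span. So $V-\lambda\le C\ell^2/\rho^2$ somewhere in the interval. Monotonicity of $U$ and (S12) give
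$$\rho\,(U(\rho)-\lambda)\le C\ell^2/\rho+C\delta\gamma.$$

Use this for $\rho\ge\rho_0:=\ell/\sqrt\lambda$, and use monotonicity of $rU$ below $\rho_0$. It follows that both $\sup r(V-\lambda)_+$ and $\rho_0U(\rho_0)$ are at most $C\ell\sqrt\lambda+C\delta\gamma$.

By step iii, $\rho_0\ge cR$, so $\theta\le C\mu_b(\rho_0)\le C\rho_0U(\rho_0)$. Together with (S16), this yields
$$\gamma=\max(w,\theta)\le C\ell\sqrt\lambda+C\delta\gamma.$$
Hence $\lambda\ge c\varepsilon^2$.

**v. Mass.** Let $\theta=0$. Symmetry of the kernel $1/\max(r,\rho)$ gives $\langle U\rangle=2(1+O(\delta))\langle h\rangle$. By (S12) and (S15), $E=4K+O(\delta E)$, so $K=\lambda/3+O(\delta\lambda)$. Finally,
$$M/\gamma=\omega\langle T\sqrt A\rangle=1-\lambda+E-\langle h\rangle+O(\delta E)=1-K+O(\delta E).\qquad\blacksquare$$

## III. Asymptotic analysis in $\ell$

This section is needed only for Theorem 2. The limiting profile below is the classical model of radial orbits with a single energy [14].

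**Lemma 2.** *There is a universal constant $I>0$ such that $\lambda/\varepsilon^2\to I^2$ along every sequence of bare stars with $\kappa/\ell\to0$ and $g$ in a compact subset of $(0,\infty)$. Consequently (9) holds.*

*Proof.* By (S10) we may apply Lemma 1 with $\delta\to0$. Put $x=\lambda r/\gamma$ and $\zeta=\sqrt\lambda/\gamma$. Then $\zeta\ell=\sqrt\lambda/\varepsilon$ is bounded, so $\kappa\zeta\to0$.

**i. The limiting profile.** By Helly's theorem, along a subsequence $\mu/\gamma$ converges to a nondecreasing function $q(x)\le1$. By (S12),
$$V/\lambda\to u(x):=\int_x^\infty\frac{q}{x^2}\,dx$$
locally uniformly on $(0,\infty)$, and $V/\lambda\le(1+o(1))/x$. The bound $\langle h\rangle\le C\lambda$ gives $q(x)^2\le Cx$, so $q(0+)=0$.

Multiply (S6) by a function $f(x)$ that is bounded together with its derivative. Integration by parts produces an error $O(\lambda\zeta)$, so
$$\frac1\lambda\int f(\omega T+1)\beta^2ds=\frac1\lambda\int f(\omega T-1)\alpha^2ds+o(1)=\big\langle f\,(V/\lambda-1)\big\rangle+o(1). \tag{S17}$$
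The left side is non-negative when $f\ge0$. Taking $f$ supported in $x>1$ shows that the probability beyond any $x_1>1$ tends to zero. Hence $q=1$ and $u=1/x$ for $x>1$, and $1\le u\le1/x$ on $(0,1]$.

Now take $f(x)\in C_c^\infty(0,\infty)$ in (S14) and multiply by $\gamma/\lambda^2$. The terms containing $\kappa\alpha\beta$ are $O(\kappa\zeta)$, and the term containing $hP$ is $O(\lambda)$. By (S17), the limit is
$$\int f_x\,2(u-1)\,dq=\int fx^{-2}\,d(q^2/2).$$
Therefore
$$2(u-1)\,dq=y\,dx,\qquad y(x)=\int_{(x,\infty)}\xi^{-2}\,d\big(q(\xi)^2/2\big).$$

If $q$ jumped at $x=1$, then $y\ge c>0$ on $(0,1)$. Since $u-1\le1/x-1$, the measure $dq$ would have infinite mass. So $q$ is continuous at 1, and $u>1$ on $(0,1)$.

On that interval $q_x=y/(2(u-1))$ and $y_x=u_xq_x$. Hence $y=\sigma\sqrt{u-1}$ for a constant $\sigma>0$, and
$$q_x=\frac{\sigma}{2\sqrt{u-1}},\qquad u_x=-\frac q{x^2},\qquad q(1)=u(1)=1,\quad q(0+)=0. \tag{S18}$$

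**ii. Uniqueness.** Near $x=1$ we have $u-1\sim1-x$ and $1-q\sim\sigma\sqrt{1-x}$. Suppose two solutions have $\sigma_1<\sigma_2$. Then $q_1>q_2$ near 1. While this persists inward, $u_1>u_2$, so $q_1-q_2$ increases as $x$ decreases. This contradicts the condition at 0.

If $\sigma_1=\sigma_2$, integrating (S18) on $[1-t,1]$ gives $\sup|q_1-q_2|\le C\sqrt t\,\sup|q_1-q_2|$. The solutions agree near 1, and hence everywhere. Thus $u$ is universal.

**iii. Counting levels.** Up to a positive factor, (S2) equals
$$(1+o(1))\frac{\zeta^2}{2}\int\Big[f_x^2+\frac{\kappa(\kappa-1)}{x^2}f^2\Big]dx+\int Wf^2dx.$$
Here $W\to1-u$ locally uniformly, $W\ge-C/x$, and $W>0$ for $x\ge2$. The centrifugal term is non-negative, and its coefficient tends to zero locally uniformly.

Apply Dirichlet–Neumann bracketing on a fine partition of $[x_0,2]$. The interval $(0,x_0)$ contributes at most $1+C\sqrt{x_0}/\zeta$ negative directions, by Sturm comparison with $\sqrt x\,J_1(C\sqrt x/\zeta)$. Let $\zeta\to0$, then refine the partition and let $x_0\to0$. This gives
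$$\zeta(k-1)\to I:=\frac1\pi\int_0^1\sqrt{2(u-1)}\,dx\in(0,\infty).$$
Hence $\sqrt\lambda/\varepsilon=\zeta\ell\to I$, independently of the subsequence. Substitution in (S11) gives (9). $\blacksquare$

## IV. Absence of threshold states

**Lemma 3.** *Suppose (4) and (5) hold for large $r$ with finitely many square-integrable $\psi_i$, with $V\to0$ and $\mu\to M\ge0$. Suppose each $\psi_i$ either decays exponentially or has $\omega_i=\kappa_i=1$ and $w_i<0$. Then those of the second kind vanish identically.*

*Proof.* Summing over states of the second kind, put
$$Y(r)=\sum|w_i|\int_r^\infty T^2n_i\,dr,\qquad p=\sum w_iP_i,\qquad\bar p(r)=\sup_{\rho\ge r}|p(\rho)|.$$
Then $\mu=M+Y+O(e^{-cr})$. Each $\psi_i$ tends to zero, because $\psi_i$ and $\psi_i'$ are square-integrable at infinity.

By (5), $|T'|\le C(r^{-2}+|p|/r)$. Integrating (S13) from infinity gives $\bar p\le CY(r^{-2}+\bar p/r)$. Hence $\bar p\le CY/r^2$ for large $r$. Since $M\ge0$,
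$$-V'=\frac{M+Y}{r^2TA}\big(1+O(1/r)\big)+O(e^{-cr}).$$
Thus $T'=O(r^{-2})$, and $T^2-1=W_0+O(e^{-cr})$ with $W_0$ non-negative and nonincreasing. Set $W=W_0+r^{-3}$.

For a state of the second kind, (4) gives
$$\ddot\alpha=\frac{1-\sqrt A}{r^2}\alpha-\dot T\,\frac{\alpha/r-\dot\alpha}{T+1}-(T^2-1)\alpha=-W\alpha+O(r^{-3})\alpha+O(r^{-2})\dot\alpha.$$
Since $\dot W\le0$ and $W\ge r^{-3}$, the function $\Lambda=\alpha^2+\dot\alpha^2/W$ obeys $\dot\Lambda\ge-Cr^{-3/2}\Lambda$. The coefficient is integrable, so a nonzero solution has $\Lambda\ge c>0$ for large $r$.

As $\alpha\to0$, it follows that $|\dot\alpha|\ge cr^{-3/2}$, with a fixed sign. Integrating from infinity gives $|\alpha|\ge cr^{-1/2}$, which is not square-integrable. $\blacksquare$

## V. Construction of the cloak

We seek a fixed point of the map that sends a metric to the metric generated by its occupied levels. This method is familiar from the radial Hartree equations [15].

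We use the homotopy invariance of the Leray–Schauder degree in the following form [16]. Let $\mathcal O\subset[0,1]\times X$ be bounded and relatively open. Let $\Phi:\mathcal O\to X$ be continuous with relatively compact range. If the set of fixed points in $\mathcal O$ is compact, then the degree of $\mathrm{id}-\Phi(\tau,\cdot)$ on the slice $\mathcal O_\tau$ does not depend on $\tau$.

### i. The map

Fix $0<g_1\le g_2$, a core $(\kappa,k)$ and an integer $J\ge1$. Take $\kappa/\ell$ so small that, for all $g\in[g_1,g_2]$, the bounds (S10) imply
$$\|(V,h)\|_X\le\delta_0/2,\qquad w\sqrt E\le\kappa\delta_0/2,\qquad\lambda\ge2\lambda_0, \tag{S19}$$
for some fixed $\lambda_0>0$. Here $w$, $E$ and $\lambda$ refer to the core.

The cloak consists of the levels $L+1,\dots,L+J$ of the sector $\kappa=1$, with $L\ge k$ and with non-positive weights. As $\tau$ runs over $[0,1]$, we vary the parameters continuously in four stages.

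1. With $g=g_1$, $\theta=\gamma$ and zero cloak weights, raise $w$ from 0 to $\gamma$.
2. Lower $\theta$ to 0.
3. Lower the cloak weights from 0 to $-2g$, one at a time, beginning with the highest level.
4. Raise $g$ to $g_2$, keeping $w=2g\kappa$ and all cloak weights equal to $-2g$.

Let $\mathcal O$ be the open set of $(\tau,V,h)$ on which all $J+1$ levels exist and
$$\|(V,h)\|_X<\delta_0,\qquad w\sqrt E<\kappa\delta_0,\qquad\lambda>\lambda_0. \tag{S20}$$
Define $\Phi=(\hat V,\hat h)$ and $M=\hat\mu(\infty)$ by
$$\hat\mu=\mu_b+\sum_iw_i\omega_i\int_0^rT^2n_i\,dr,\qquad\hat h=\frac{\hat\mu}r,\qquad\hat V=\int_r^\infty\frac{\hat h/T+\sum_iw_iP_i}{rA}\,dr.$$
Both $\Phi$ and $M$ are continuous, by (a) and (c).

By (S5) and the normalization, $\hat V$ and $\hat h$ are uniformly Lipschitz, and
$$|\hat h|\le C\min(r,1/r),\qquad|\hat V|\le C/(1+r). \tag{S21}$$
The constants may depend on the fixed data, but not on $L$. The range of $\Phi$ therefore lies in one compact subset of $X$ for all $L$.

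Let $S_L$ be the set of fixed points in $\mathcal O$ with $M\ge0$.

### ii. Compactness of $S_L$

Take a sequence of points of $S_L$, with $L$ either fixed or tending to infinity. Along a subsequence, $\tau$, $(V,h)$, $M$ and all the frequencies converge. The states converge locally uniformly to square-integrable solutions of (4).

Call a level *lost* if its frequency tends to 1. The core is not lost, by (S20). Levels that are not lost converge to normalized levels, by (c).

By (S5) and (S21), the limit solves the field equations. Let $M_\infty$ be its mass. Only levels of non-positive weight can be lost, so Fatou's lemma gives $M_\infty\ge\lim M\ge0$.

If a lost level has negative limiting weight, then $\theta=0$, and Lemma 3 shows that its limit vanishes. Its probability then escapes to infinity, where $T\sqrt A\to1$. Its contribution $w_i\omega_i\langle T\sqrt A\rangle_i$ to $M$ therefore tends to $w_i$. Lost levels thus drop out of the limiting equations, and
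$$M_\infty=\lim M+\sum_{\rm lost}|w_i|, \tag{S22}$$
where the weights take their limiting values.

*Suppose $L\to\infty$.* By (S4) and (S21), every cloak level is lost. The limit satisfies the hypotheses of Lemma 1, and hence (S19). So for all large $L$, the inequalities (S20) hold on $S_L$ with a uniform margin.

If the sequence lies in stages 3 and 4, its limit is a bare star, and $\mu$ converges locally uniformly. The mass of this star is
$$M_{\rm bare}=\lim M+\sum_{\rm cloak}|w_i|. \tag{S23}$$

*Suppose $L$ is fixed and large.* If any level is lost, the highest one is. If its limiting weight is nonzero, (S22) gives $M_\infty>0$. Otherwise all the limiting cloak weights vanish, and again $M_\infty>0$.

By (5), the limiting field then has $rV\to M_\infty>0$. By (b) it has infinitely many levels, and by (a) the frequency $\omega_{L+J}$ has a limit below 1. This is a contradiction. No level is lost, the limit lies in $S_L$, and $S_L$ is compact.

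### iii. Existence of a zero-mass solution

**Lemma 4.** *For large $L$, if $S_L$ has no point with $\tau=1$, then it has a point with $M=0$. This point lies in stage 3 or 4.*

*Proof.* At $\tau=0$ all weights vanish. The map $\Phi$ is then defined on the whole closed ball of radius $\delta_0$ and has norm $O(\varepsilon^2)$. It sends the ball into its interior, so its degree is 1. Each fixed point has $M=\gamma>0$, has all its levels by (b), and satisfies (S19). Hence the degree on the slice $\tau=0$ of $\mathcal O\cap\{M>0\}$ is 1.

Suppose $M>0$ throughout $S_L$. Then the compact set $S_L$ is the entire fixed-point set in the open set $\mathcal O\cap\{M>0\}$. The degree at $\tau=1$ is therefore also 1, although that slice has no fixed point. This contradiction gives a point with $M=0$. In stages 1 and 2 the mass is positive. $\blacksquare$

### iv. Proof of Theorem 1

Take $g_1=g_2=Gm^2$, $\kappa=J=N/2$ and $k$ large. By Lemma 1, every bare star satisfies
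$$0<\gamma-M_{\rm bare}\le C\gamma\varepsilon^2.$$
At $\tau=1$ the cloak has $\sum|w_i|=\gamma$. By (S23), $S_L$ has no point there when $L$ is large. Lemma 4 gives a solution with $M=0$ for every large $L$.

Apply (S23) to these solutions. For large $L$ they satisfy
$$\sum_{\rm cloak}|w_i|\ge\gamma(1-2C\varepsilon^2),\qquad\sup\mu\ge\gamma(1-2C\varepsilon^2),\qquad\|(V,h)\|_X\le2C(\varepsilon^2+g\varepsilon).$$
As $k\to\infty$ we have $\varepsilon\to0$. For large $k$, all cloak weights therefore equal $-2g$ except the last, which is $-2g\nu$ with $1-\eta<\nu<1$.

Realize the full weights by conjugate shells and the last by (8). The spinors are orthonormal, since distinct shells differ in frequency or in $\kappa$. This proves items 1 and 2 and the metric bounds in item 3. Section VI supplies the remaining properties. $\blacksquare$

### v. Proof of Theorem 2

Let $g_*=Gm_*^2$ and fix $0<g_1<g_*<g_2$. Take
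$$\kappa=N/2,\qquad J=\kappa-1,\qquad\ell=\big\lfloor2Ig_*\kappa^{3/2}/\sqrt3\big\rfloor.$$
Then $\kappa/\ell\to0$ as $N\to\infty$. By Lemma 2, uniformly over bare stars with $g\in[g_1,g_2]$,
$$M_{\rm bare}/g=2\kappa-2(g/g_*)^2+o(1).$$
For large $N$, every bare star thus has $M_{\rm bare}>2gJ$ if $g=g_1$, and $M_{\rm bare}<2gJ$ if $g=g_2$.

Fix such an $N$ and take $L$ large. By (S23), the second inequality excludes points of $S_L$ at $\tau=1$. The first excludes points with $M=0$ in stage 3. Lemma 4 therefore gives a zero-mass solution in stage 4, where all shells are full and $g\in[g_1,g_2]$.

The interval was arbitrary, so we can let it shrink to $g_*$ sufficiently slowly as $N\to\infty$. Section VI shows that these solutions are stealth stars. $\blacksquare$

## VI. Regularity, decay and curvature

Consider a fixed point with $\theta=0$ and $M=0$. It is smooth for $r>0$, by the differential equations.

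**i. Behavior at the center.** Since $|h|\le Cr$, the function $F$ of Sec. I is comparable to $r^\kappa$ on $(0,1]$. For each level,
$$\alpha(r)=F(r)\Big[\frac{\alpha(1)}{F(1)}+\int_r^1\frac{(\omega T+1)\beta}{F}\,ds\Big].$$
Together with (S3), this improves a bound $\alpha=O(r^p)$, with $p<\kappa$ half an odd integer, to $\alpha=O(r^{\min(p+2,\kappa)})$. Starting from $|\alpha|\le C\|\psi'\|\sqrt r$, we obtain
$$|\alpha|\le C\|\psi'\|r^\kappa,\qquad|\beta|\le C\|\psi'\|r^{\kappa+1}\qquad(r\le1). \tag{S24}$$
The constants depend only on $g$ and $N$.

**ii. Smoothness.** Put $z=r^2$. The functions $a_i=\alpha_i/r^{\kappa_i}$, $b_i=\beta_i/r^{\kappa_i+1}$ and $H=h/r^2$ are bounded near 0. By (4) and (5), $da_i/dz$ and $dV/dz$ are smooth functions of $z$ and the unknowns. Each $v\in\{b_i,H\}$ obeys
$$z\,v_z+cv=\mathcal G+z\mathcal F,$$
with $c=\kappa_i+\frac12$ or $c=\frac32$. Here $\mathcal G$ depends smoothly on the $a_i$ and $V$ only, and $\mathcal F$ depends smoothly on all the variables. Boundedness of $v$ gives
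$$v(z)=\int_0^1t^{c-1}\mathcal G(tz)\,dt+z\mathcal Y(z),\qquad \mathcal Y(z)=\int_0^1t^c\mathcal F(tz)\,dt,\qquad(z\mathcal Y)_z=\mathcal F-c\mathcal Y.$$

These formulas first show that all unknowns are continuous at $z=0$. If they are all $C^p$ in $z$, then $a_i$ and $V$ are $C^{p+1}$, and the formulas show that $b_i$ and $H$ are too. Thus all are smooth functions of $r^2$.

The products $r^{\kappa-1}\Omega$ and $r^\kappa\sigma^r\Omega$ are polynomials in Cartesian coordinates. Hence the metric, the spinors and their conjugates are smooth on $\mathbb R^4$.

**iii. Decay and completeness.** Every level decays exponentially, by (c). Since $M=0$, integrating (5) from infinity shows that $\mu$ and $V$ do too. The metric is not flat, since $\mu$ is close to $M_{\rm bare}>0$ at some radius.

Both $T$ and $A$ are bounded above and away from zero. Conservation of energy then bounds the Cartesian velocity of each geodesic with respect to its affine parameter. The spacetime is therefore geodesically complete.

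**iv. Curvature.** The frame components of the Riemann tensor are fixed linear combinations of $\mu/r^3$ and the components of the Einstein tensor. The latter are constant multiples of
$$\sum_i\frac{w_i\omega_iT^2n_i}{r^2},\qquad\sum_i\frac{w_iTP_i}{r^2},\qquad\sum_i\frac{w_i\kappa_iT\alpha_i\beta_i}{r^3}.$$
Use (S24) for $r\le1$, and $n_i\le Cr\|\psi_i'\|^2$ for $r\ge1$. By (S8), all these quantities are bounded by
$$C(g,N)\max_i\|\psi_i'\|^2\le C(g,N)\sup|V|.$$
In Theorem 1, $g$ and $N$ are fixed, while $\sup|V|\to0$ as $k\to\infty$. This proves the curvature bound in item 3 and completes the proofs.
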